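\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\nks}{\mathbb{S}^3\times\mathbb{S}^3}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Conformally $J$-parallel Lagrangian submanifolds]
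{On conformally $J$-parallel Lagrangian submanifolds in the
homogeneous nearly K\"ahler $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Zhang classified the Lagrangian submanifolds of the homogeneous
nearly K\"ahler $\nks$ on which $g((\nabla h)(v,v,v),Jv)$ does not
depend on the unit tangent vector $v$. We assume only that this quartic
form is divisible by $g(v,v)$, that is, that the cubic form is a
conformal Killing tensor, and we allow all four homogeneous strict
nearly K\"ahler $6$-manifolds. We prove that the quartic form then
vanishes and we give the complete classification. We also show that the
vanishing fails in general strict nearly K\"ahler $6$-manifolds.
\end{abstract}

\subjclass[2020]{53C42, 53C30, 53B35, 53D12}
\keywords{Nearly K\"ahler manifold, Lagrangian submanifold,
$J$-isotropic, $J$-parallel, conformal Killing tensor}

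\maketitle

\section{Introduction}

An almost Hermitian manifold $(N,g,J)$ with Levi-Civita connection
$\tilde\nabla$ is nearly K\"ahler (NK) if $(\tilde\nabla_XJ)X=0$ for
all $X$. In dimension $6$ it is called strict if it is not K\"ahler.
By Butruille \cite{But}, the simply connected homogeneous strict NK
$6$-manifolds are $\mathbb{S}^6$, $\nks$, $\C P^3$ and the flag
manifold $\mathbb{F}=SU(3)/T^2$.

A Lagrangian submanifold $M$ of a strict NK $6$-manifold is minimal,
and its cubic form
\[
C(X,Y,Z)=g(h(X,Y),JZ)
\]
is totally symmetric (cf. \cite{Ej,SS}); here $h$ is the second
fundamental form. In $\nks$, the totally geodesic Lagrangian
submanifolds, those of constant sectional curvature and those with
constant angle functions were determined in \cite{ZDHVW}, \cite{DVW}
and \cite{BMVV}. Totally geodesic and homogeneous Lagrangian
submanifolds were studied by Storm \cite{St} in $\mathbb F$, and by
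Aslan \cite{As} and Liefsoens and Van der Veken \cite{LV} in $\C P^3$.

The equation $\nabla h=0$ forces $h=0$ \cite{ZDHVW}, so one is led to
weaker conditions on $\nabla h$. One calls $M$ {\it $J$-isotropic} if
\begin{equation}\label{iso}
g((\nabla h)(v,v,v),Jv)=\lambda\, g(v,v)^2,\qquad v\in TM,
\end{equation}
for a function $\lambda$, and {\it $J$-parallel} if $\lambda=0$. The
following result is due to Djori\'c and Vrancken for $\mathbb S^6$ and
to Hu and Zhang for $\nks$.

\begin{theo}[\cite{DV,HZ}]\label{known}
A $J$-isotropic Lagrangian submanifold of $\mathbb S^6$ or $\nks$ is
$J$-parallel. Up to local congruence, the $J$-parallel ones are:
\begin{enumerate}
\item in $\mathbb S^6(1)$, the totally geodesic sphere, the sphere of
curvature $1/16$ of \cite{Ej}, and the Berger sphere of \cite{DVV};
\item in $\nks$, the immersions $f_1,\dots,f_8$ of \cite{HZ}, namely
six totally geodesic ones, the immersion
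$u\mapsto(u\mathbf iu^{-1},u\mathbf ju^{-1})$ of $\mathbb S^3$, and a
flat torus.
\end{enumerate}
\end{theo}

Part (1) is used in the recent sharp pinching theorems of Hu, Sun and
Yin \cite{HSY}. We know of no corresponding result for $\C P^3$ or
$\mathbb F$.

We say that $M$ is {\it conformally $J$-parallel} if
\begin{equation}\label{conf}
g((\nabla h)(v,v,v),Jv)=q(v,v)\,g(v,v),\qquad v\in TM,
\end{equation}
for some symmetric $2$-tensor $q$. This means that $C$ is a conformal
Killing tensor, and \eqref{iso} is the case $q=\lambda g$. The
condition arises naturally: $\nabla C$ has three irreducible
components, two of them are prescribed by the Codazzi equation, and
\eqref{conf} says that the third vanishes. Our first result describes
the situation in an arbitrary ambient space.

\begin{theo}\label{general}
{\rm(1)} In any strict NK $6$-manifold, \eqref{conf} implies $\tr q=0$
and $q=\frac37\dv C$. In particular, $J$-isotropic Lagrangian
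submanifolds are $J$-parallel.

{\rm(2)} Let $C$ be a real-analytic trace-free symmetric $3$-tensor on
a real-analytic Riemannian $3$-manifold. Then each point has a
neighbourhood that embeds isometrically in some strict NK $6$-manifold
as a Lagrangian submanifold with cubic form $C$. In particular, there
are conformally $J$-parallel Lagrangian submanifolds that are not
$J$-parallel.
\end{theo}

So a classification needs a hypothesis on the ambient space.
Homogeneity turns out to be enough.

\begin{main}
Let $N$ be one of the homogeneous NK manifolds $\mathbb S^6$, $\nks$,
$\C P^3$, $\mathbb F$, and let $M$ be a connected Lagrangian
submanifold of $N$. If $M$ is conformally $J$-parallel, then $q=0$, and
$M$ is locally congruent to one of the following:
\begin{enumerate}
\item in $\mathbb S^6$, one of the three spheres of Theorem
\ref{known}{\rm(1)};
\item in $\nks$, one of the eight immersions of Theorem
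\ref{known}{\rm(2)};
\item in $\C P^3$, the totally geodesic $\R P^3$, the Berger sphere
$M_{1/4}$, or the homogeneous $\mathbb S^2\times\mathbb S^1$ denoted
$M_{-1/2}$ (see Section 5);
\item in $\mathbb F$, the totally geodesic real flag manifold or the
totally geodesic Berger sphere.
\end{enumerate}
Conversely, all of these submanifolds are $J$-parallel.
\end{main}

By Theorem \ref{general}(1), the $14$ scalar equations \eqref{iso}
consist of the $9$ equations \eqref{conf} and the $5$ equations
$\dv C=0$. In $\nks$ the second group alone is also sufficient.

\begin{theo}\label{divfree}
A Lagrangian submanifold of the homogeneous NK $\nks$ satisfies
$\dv C=0$ if and only if it is $J$-parallel.
\end{theo}

\begin{rema}
The results are local: $M$ need not be complete. The submanifolds in
(3) and (4) are known \cite{As,LV,St}; what is new is their
characterization. In $\mathbb S^6$ one always has $\dv C=0$, so part
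(1) is just the theorem of \cite{DV}, and Theorem \ref{divfree} has no
analogue there.
\end{rema}

\begin{rema}
The ambient spaces in Theorem \ref{general}(2) are constructed only
locally. We do not know whether \eqref{conf} implies $q=0$ in the
compact inhomogeneous examples of Foscolo and Haskins \cite{FH}.
\end{rema}

Section 2 collects the structure equations, and Section 3 proves
Theorem \ref{general} by Bryant's method \cite{Br1}. Section 4 is the
core of the paper. There we show that \eqref{conf} forces all scalar
invariants of $M$ to be constant. Otherwise a rescaling of the
complexified equations produces a nontrivial solution of a limit
system, which we exclude using invariant theory and Bott's vanishing
argument \cite{Bo}. Section 5 describes the two examples $M_\gamma$.
Section 6 proves the Main Theorem and Theorem \ref{divfree}.

\section{Preliminaries}

We extend the inner product $\ip{\cdot}{\cdot}$ and the cross product
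of $\R^3$ complex bilinearly to $\C^3$, and call $v$ {\it null} if
$\ip vv=0$. We write $A_XY=X\times Y$ and $(u\otimes w)X=\ip wXu$. For
a matrix $K$ we put $K^\pm=\frac12(K\pm K^T)$. A dot denotes the
natural action of a matrix on tensors as a derivation. We let $\HH_k$
be the space of complex trace-free symmetric $k$-tensors. Such a tensor
is determined by the values of its polynomial on null vectors. For
$B\in\HH_3$ we define matrices $B_X$ by $\ip{B_XY}Z=B(X,Y,Z)$. For a
unit vector $n$, we define $C^n\in\HH_3$ by
\[
C^n(v,v,v)=3\ip nv\ip vv-5\ip nv^3 .
\]
Finally, $A_j=A_{e_j}$, and $S_j=e_k\otimes e_l+e_l\otimes e_k$ for
$\{j,k,l\}=\{1,2,3\}$.

\subsection{The homogeneous nearly K\"ahler $6$-manifolds}
We refer to \cite{Br2,But,CS} for the following facts. Scale a strict
NK $6$-manifold to have scalar curvature $30$. It has an
$SU(3)$-structure preserved by the canonical connection
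$\bar\nabla=\tilde\nabla+\frac12T$. In an $SU(3)$-frame $J=i$, and the
torsion is $T(X,Y)=\overline{X\times Y}$. Thus the coframe $\zeta$ and
the $\mathfrak{su}(3)$-valued connection form $\theta$ satisfy
\begin{equation}\label{str}
d\zeta+\theta\wedge\zeta=T(\zeta):=(\bar\zeta^2\wedge\bar\zeta^3,\
\bar\zeta^3\wedge\bar\zeta^1,\ \bar\zeta^1\wedge\bar\zeta^2).
\end{equation}
Put $\omega=\frac i2\sum\zeta^j\wedge\bar\zeta^j$ and
$\Psi=\zeta^1\wedge\zeta^2\wedge\zeta^3$. Then
\begin{equation}\label{NK}
d\omega=3\im\Psi,\qquad d\Psi=2\,\omega\wedge\omega .
\end{equation}
The forms $d\omega$ and $d\Psi$ determine the $42$ components of the
intrinsic torsion of an $SU(3)$-structure, and any solution of
\eqref{NK} is strict NK.

For the four homogeneous spaces $N=G/G_0$, with $G$ compact,
$\bar\nabla$ is the canonical connection of a normal homogeneous
metric. Let $\kk\subset\mathfrak{su}(3)$ be the isotropy algebra. Then
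$\mathfrak g=\C^3\oplus\kk$, with
\begin{equation}\label{nomizu}
[K,X]=KX,\qquad [X,Y]=-T(X,Y)-\bar R(X,Y),
\end{equation}
where $\bar R$ is the curvature of $\bar\nabla$. If $\{K_\alpha\}$ is
an orthonormal basis of $\kk$, then
$\bar R(X,Y)=-\sum g(K_\alpha X,Y)K_\alpha$. So $\bar R$ is encoded by
the $\bar\nabla$-parallel tensor $\Omega=\sum K_\alpha\otimes K_\alpha$,
and for $X,Y\in\R^3$,
\begin{equation}\label{curv}
\bar R(X,Y)=-\sum_\alpha\ip{K_\alpha^-X}{Y}K_\alpha .
\end{equation}
The Ricci tensor of $\bar\nabla$ is $4g$, that is,
$\sum K_\alpha^2=-4I$. This fixes the constants in the following
expressions for $\Omega=\sum K_\alpha\otimes K_\alpha$.
\begin{itemize}
\item $\mathbb S^6$: $\kk=\mathfrak{su}(3)$, and $\Omega$ is
$SU(3)$-invariant.
\item $\nks$: $\kk\cong\mathfrak{so}(3)$, and $K_j=\sqrt2A_j$ in a
suitable frame.
\item $\C P^3$: $\kk\cong\mathfrak u(2)$ is the stabilizer of a complex
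line, with Hermitian projection $\Pi$. Here $K_0=i(3\Pi-I)$, and
$K_1,K_2,K_3$ are $i$ times the Pauli matrices of $\ker\Pi$.
\item $\mathbb F$: $\kk$ is the stabilizer of three orthogonal lines,
with projections $\Pi_j$, and $K_j=\sqrt6\,i(\Pi_j-\frac13I)$,
$j=1,2,3$.
\end{itemize}
In each case $\kk$ is its own normalizer in $\mathfrak{su}(3)$, hence
is the annihilator of $\Omega$. Two $SU(3)$-frames in which $\Omega$
has the same components are related by an automorphism of $(N,g,J)$,
because $T$ and $\bar R$ are parallel \cite[Ch.~VI, \S7]{KN}.

\subsection{Lagrangian submanifolds}
Let $M$ be a connected Lagrangian submanifold. By \eqref{NK}, $\im\Psi$
vanishes on $M$. So for one orientation of $M$ the oriented orthonormal
frames are $SU(3)$-frames, and we use only these. Along $M$,
\[
\theta_X=\Gamma_X+iC_X,
\]
where $\Gamma$ is the form of the connection $D_X=\nabla_X+\frac12A_X$
and $C$ is the (trace-free) cubic form. Since
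$(\tilde\nabla_vJ)v=0$ and $A_vv=0$,
\[
g((\nabla h)(v,v,v),Jv)=(\nabla_vC)(v,v,v)=(D_vC)(v,v,v).
\]
Thus $M$ is $J$-parallel exactly when $C(v,v,v)$ is a first integral of
the geodesic flow. The real and imaginary parts of
$d\theta+\theta\wedge\theta=\bar R$ are the equations of Gauss and
Codazzi:
\begin{gather}
R(X,Y)=\re\bar R(X,Y)-\tfrac14A_{X\times Y}+[C_X,C_Y],\label{gauss}\\
(D_XC)_Y-(D_YC)_X+C_{X\times Y}=\im\bar R(X,Y).\label{codazzi}
\end{gather}
We shall also use the identity
\begin{equation}\label{alt}
(A_X\cdot B)_Y-(A_Y\cdot B)_X=-4B_{X\times Y},\qquad B\in\HH_3,
\end{equation}
where $(A\cdot B)_Y=[A,B_Y]-B_{AY}$. By Schur's lemma it suffices to
check it for $B_{e_j}=S_j$, and there it follows from
$[A_2,S_1]=-[A_1,S_2]=S_3$.

Suppose that $N$ is homogeneous. Contracting \eqref{codazzi} gives
$\dv C=-\sum\re K_\alpha\im K_\alpha$. This matrix is symmetric, so
\begin{equation}\label{div}
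4i\dv C=\sum_\alpha[K_\alpha,\bar K_\alpha].
\end{equation}

\begin{lemm}\label{frame}
If the components of $\Omega$ in the frames of $M$ lie in finitely many
$SO(3)$-orbits, then $M$ has local frames in which $\Omega$ is
constant. In such a frame $\theta$ takes values in
$\kk=\operatorname{span}\{K_\alpha\}$.
\end{lemm}

\begin{proof}
By connectedness only one orbit occurs, and this gives the frames. The
equation $\bar\nabla\Omega=0$ then reads $\theta_X\cdot\Omega=0$.
\end{proof}

\section{Proof of Theorem \ref{general}}

(1) Apply the Laplacian in the variable $v$ to \eqref{conf}. This gives
$6\dv C=14q+2(\tr q)g$. As $\dv C$ is trace-free, the assertion
follows.

(2) We adapt the proof of Bryant's embedding theorem for Calabi--Yau
manifolds \cite{Br1}, keeping track of the first jet along $M$; see
also \cite{Br2} for the local generality of NK structures.

Choose a local analytic orthonormal coframe $\varepsilon$ of $M$, and
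define $\theta=\Gamma+iC$ as above. Then
$d\varepsilon+\theta\wedge\varepsilon=T(\varepsilon)$. On
$U=M\times\R^3$, with coordinates $y$ on $\R^3$, write
$T(\varepsilon+i\,dy)-T(\varepsilon)=\sum dy^k\wedge\tau_k$ and put
\[
\zeta=\varepsilon+i(dy+\theta y)+\sum y^k\tau_k .
\]
This coframe satisfies \eqref{str} at the points of $M=\{y=0\}$. It
therefore defines an $SU(3)$-structure $\sigma$ near $M$ that satisfies
\eqref{NK} along $M$, and for which $M$ is Lagrangian with the given
metric and cubic form. It remains to find a solution of \eqref{NK} with
the same $1$-jet along $M$.

On the bundle over $U$ with fibre $GL(6,\R)/SU(3)$, the forms
$d\omega-3\im\Psi$ and $d\Psi-2\omega^2$ generate an ideal closed under
$d$. Its integral $6$-planes transverse to the fibres form a
submanifold of codimension $42$. At a point of $M$, let $F_k$ be
spanned by the first $k$ of $e_1,e_2,e_3,Je_1,Je_2,Je_3$, where
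$Je_j=\partial/\partial y^j$. The codimension $c_k$ of the polar space
of $d\sigma(F_k)$ is the rank, at the inclusion
$\iota:F_k\to\C^3$, of the map
$\iota\mapsto(\iota^*\omega,\iota^*\Psi)$. Clearly $c_0=c_1=0$ and
$c_2=1$. For $k\ge3$, the variations that fix $\iota^*\Psi$ form
$\mathfrak{sl}(3,\C)\circ\iota$. Those that also fix $\iota^*\omega$
come from $\mathfrak{su}(3)$ and from the trace-free Hermitian forms
that are real on $F_k$. The latter have dimension $5,2,0$ for
$k=3,4,5$. Hence $(c_3,c_4,c_5)=(5,14,22)$ and $\sum c_k=42$. By
Cartan's test the flag is regular.

Let $U_k=M\times\R^{k-3}$. Suppose that $\sigma|_{U_k}$ is an integral
manifold, as it is for $k=3$. In local fibre coordinates, choose a
linear complement $W$ to the vertical part of the polar space at the
given point. Apply the Cartan--K\"ahler theorem \cite[\S0.4]{Br1} with
restraining manifold $\sigma(U_{k+1})+W$. Along $M$, its tangent space
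meets the polar space in $d\sigma(F_{k+1})$. We thus obtain an integral
section $\sigma'$ over $U_{k+1}$, near the given point, that is tangent
to $\sigma$ along $M$. Add $\sigma'-\sigma|_{U_{k+1}}$, extended
constantly in the remaining variables, to $\sigma$. This does not
change the $1$-jet along $M$. After three such steps $\sigma$ solves
\eqref{NK}.

For the last assertion, take flat $\R^3$ with position vector $x$ and
$C(v,v,v)=5\ip xv^3-3|x|^2\ip xv|v|^2$. Then \eqref{conf} holds with
$q(v,v)=9\ip xv^2-3|x|^2|v|^2\not\equiv0$. \qed

\section{Implications of the conformally $J$-parallel condition}

In this section $N$ is $\nks$, $\C P^3$ or $\mathbb F$, and $M$ is
connected and conformally $J$-parallel. Our aim is the following.

\begin{prop}\label{const}
The components of $(C,\Omega)$ in the frames of $M$ form a single
$SO(3)$-orbit.
\end{prop}

\subsection{The limit system}
Put $B=iC$, and regard $(B,\Omega)$ as a point of
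$\mathcal E=\HH_3\oplus S^2(\mathfrak{sl}(3,\C))$. For arbitrary
$\Omega$ we define $\bar R$ by \eqref{curv}, extended complex
bilinearly in $X,Y$.

We have $\C^3\otimes\HH_3=\HH_4\oplus\HH_3\oplus\HH_2$, and
\eqref{conf} says that $\nabla B$ has no $\HH_4$-part. Consider the
alternation $E\mapsto(E_X)_Y-(E_Y)_X$, with values in
$\Lambda^2\C^3\otimes\HH_2=\HH_3\oplus\HH_2\oplus\HH_1$. It is
injective on $\HH_3$ by \eqref{alt}, and on $\HH_2$ because it
determines the divergence. Let $E=E(\Omega)\in\HH_3\oplus\HH_2$ be the
element whose alternation equals $\bar R^+$ modulo $\HH_1$. If
$K_\alpha^-=A_{a_\alpha}$, then the $\HH_1$-part of $\bar R^+$ is a
multiple of $\sum K_\alpha^+a_\alpha$, while
$(K_\alpha^2)^-=-A_{K^+_\alpha a_\alpha}$. So whenever
$\sum K_\alpha^2$ is scalar, $E$ is characterized by
\begin{equation}\label{defE}
(E_X)_Y-(E_Y)_X=\bar R(X,Y)^+,\qquad E_v(v,v,v)=0\ \text{ for null }v .
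\end{equation}
By \eqref{codazzi}, \eqref{alt} and $\bar\nabla\Omega=0$, we have on $M$
\begin{equation}\label{system}
\nabla_XB=E_X(\Omega)-\tfrac14A_X\cdot B,\qquad
\nabla_X\Omega=-B_X\cdot\Omega-\tfrac12A_X\cdot\Omega .
\end{equation}

Give $B$ degree $1$ and $\Omega$ degree $2$, so that $t\in\C^*$ acts by
$t\ast(B,\Omega)=(tB,t^2\Omega)$. The leading terms of \eqref{system}
and \eqref{gauss} define vector fields $\DD_X$ and skew matrices $R_0$
on $\mathcal E$:
\[
\DD_XB=E_X,\qquad \DD_X\Omega=-B_X\cdot\Omega,\qquad
R_0(X,Y)=\bar R(X,Y)^--[B_X,B_Y].
\]
By \eqref{system}, the Ricci identity for $B$ is a polynomial relation
between $B$ and $\Omega$ of degree at most $3$. Its part of degree $3$
is
\begin{equation}\label{ricci}
\DD_XE_Y-\DD_YE_X=R_0(X,Y)\cdot B .
\end{equation}
Its $k$-th covariant derivatives have degree at most $k+3$, and their
parts of that degree are the $k$-fold $\DD$-derivatives of
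\eqref{ricci}.

For nonzero $u,w$ with $\ip uw=0$, let
$\mathfrak n(u,w)=u\otimes u^\perp+w^\perp\otimes w$. This is the space
of trace-free $K$ with $Ku=K^Tw=0$, that is, of matrices that are
strictly triangular for the flag $\C u\subset w^\perp$. Writing $\odot$
for the symmetric product, put
\[
\NN=\{(u\otimes w)\odot K:\ \ip uw=0,\ K\in\mathfrak n(u,w)\}.
\]
This is a closed $SL(3,\C)$-invariant algebraic cone, and
$\sum K_\alpha^2=0$ on it. Let $\mathcal Z\subset\HH_3\times\NN$ be the
algebraic set on which \eqref{ricci} and all its iterated
$\DD$-derivatives hold. It is invariant under
$\GG=SO(3,\C)\times\C^*$, under the local flows of the $\DD_X$, and
under the {\it duality}
$(B,\Omega)\mapsto(-B,\sum K_\alpha^T\otimes K_\alpha^T)$, which
exchanges $u$ and $w$.

A point of $\mathcal E$ is {\it semistable} if the closure of its
$SO(3,\C)$-orbit does not contain $0$. It is {\it stable} if the orbit
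is closed and the stabilizer is finite.

\begin{lemm}\label{limit}
If Proposition \ref{const} fails, then $\mathcal Z$ contains a
semistable point.
\end{lemm}

\begin{proof}
Let $\mathcal Y\subset\mathcal E$ be the Zariski closure of the set of
values of $(B,\Omega)$. It is $SO(3,\C)$-invariant. Invariant
polynomials separate the orbits of a compact group, so some invariant
polynomial $f$ is not constant on $M$. Then $f(\mathcal Y)$ is infinite
and constructible, hence unbounded. Choose $y_k\in\mathcal Y$ with
$|f(y_k)|\to\infty$. We may assume that $y_k$ minimizes
$\|(B,\Omega)\|=|B|+|\Omega|^{1/2}$ on its orbit closure. With
$t_k=\|y_k\|^{-1}\to0$, a subsequence of $t_k\ast y_k$ converges to a
point $z=(B,\Omega)$. We have $\|gz\|\ge1$ for all $g\in SO(3,\C)$, so
$z$ is semistable. It satisfies \eqref{ricci} and its derivatives,
since these are the leading parts of relations valid on $\mathcal Y$.

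It remains to show $\Omega\in\NN$. We may assume $\Omega\ne0$. It is a
limit of tensors $t_k^2\Omega_k$, with $\Omega_k$ in the
$SL(3,\C)$-orbit of one of the tensors in Section 2.1.

For $\nks$, this orbit consists of tensors
$2(b^{il}b_{jm}-\delta^i_m\delta^l_j)$, where $(b_{jm})$ is a symmetric
matrix with inverse $(b^{il})$. So $\Omega=b^{il}b'_{jm}$ for symmetric
matrices with $bb'=0$. One of them has rank one, and by duality we may
take $b=u\otimes u$. Then $b'=w\odot w'$ with $w,w'\perp u$, and
$\Omega=(u\otimes w)\odot(u\otimes w')$.

For $\C P^3$ we have $\Omega_k=-10\,\Pi_k\otimes\Pi_k+O(|\Pi_k|+1)$,
where $\Pi_k$ has rank one and trace one. So $\Omega=P\otimes P$ with
$P$ of rank one and trace zero.

For $\mathbb F$ we have $\Omega_k=K_k\odot K_k'$ with trace-free
factors and $K_kK_k'=K_k'K_k=-4I$. So $\Omega=K\odot K'$ with
$KK'=K'K=0$. One factor has rank one, say $u\otimes w$, and the other
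then lies in $\mathfrak n(u,w)$.
\end{proof}

\subsection{Points of pure weight}
Take a basis $v_+,n,v_-$ of $\C^3$ with $v_\pm$ null and orthogonal to
$n$, and with $\ip nn=\ip{v_+}{v_-}=1$. Let $\tau(t)\in SO(3,\C)$ act
on it with weights $1,0,-1$. Weights of tensors refer to $\tau$.

If $(u\otimes w)\odot K\in\NN$ is nonzero and of pure weight, then so
are its factors. Up to scale and duality, $(u,w)$ is then
$(v_\pm,v_\pm)$ or $(n,v_\pm)$. The first pair gives the weights
$\pm3,\pm4$. For the second, $K$ is a multiple of $n\otimes v_\mp$,
$n\otimes v_\pm$ or $v_\pm\otimes v_\pm$, which gives the weights
$0,\pm2,\pm3$. In particular,
\begin{equation}\label{noone}
\text{$\NN$ has no nonzero element of weight $-1$.}
\end{equation}

\begin{lemm}\label{pure}
Let $(B,\Omega)\in\mathcal Z$. If $B$ and $\Omega$ have pure weights
$(0,0)$ or $(-1,-2)$, then $B=0$ and $\Omega=0$.
\end{lemm}

\begin{proof}
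{\it Weights $(0,0)$.} Here $B=\gamma C^n$, and up to duality $\Omega$
is a multiple of $(n\otimes v_+)\odot(n\otimes v_-)$. For $Y,Y'\perp n$
we have
\[
B_n=\gamma(I-3n\otimes n),\quad B_Y=\gamma(n\otimes Y+Y\otimes n),\quad
\bar R(n,Y)=14m\,n\otimes Y,\quad \bar R(Y,Y')=0,
\]
with $m\in\C$. The solution of \eqref{defE} is given on null vectors by
$E_X(v,v,v)=-15m\ip Xv\ip nv^2$. The field $\DD_n$ is tangent to this
two-parameter family, with $\DD_n\gamma=3m$ and $\DD_nm=6\gamma m$.
Since $n\otimes Y$ annihilates $\Omega$, the field $\DD_Y$ acts on
$\Omega$ as the infinitesimal rotation $\gamma(n\otimes Y-Y\otimes n)$.
Also $R_0(n,Y)n=-(7m+3\gamma^2)Y$. On null vectors, both sides of
\eqref{ricci} for the pair $(n,Y)$ are multiples of $\ip Yv\ip nv^2$,
and we obtain
\[
-90\gamma m-30\gamma m=15\gamma(7m+3\gamma^2),\quad\text{that is,}\quad
\gamma(\gamma^2+5m)=0 .
\]
Applying $\DD_n$ gives $m(13\gamma^2+5m)=0$. Hence $\gamma=m=0$.

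{\it Weights $(-1,-2)$.} Write $v=xn+yv_++zv_-$, and identify tensors
with polynomials in $v$. Then $B=3\gamma(2x^2y-y^2z)$, so
\[
B_{v_+}=\gamma(3n\otimes n-I),\quad
B_n=2\gamma(n\otimes v_-+v_-\otimes n),\quad
B_{v_-}=-\gamma\, v_-\otimes v_- .
\]
Up to duality, $\Omega$ is a multiple of
$(n\otimes v_-)\odot(n\otimes v_-)$. Thus
$\bar R(n,v_+)=-28m\,n\otimes v_-$ and $\bar R(v_-,\cdot)=0$, and
\eqref{defE} gives
\[
E_{v_+}=9m(2x^2y-y^2z),\qquad E_n=-24m\,xy^2,\qquad E_{v_-}=-3m\,y^3 .
\]
Now $\DD_{v_+}$ is tangent to the family, with $\DD_{v_+}\gamma=3m$ and
$\DD_{v_+}m=-6\gamma m$. Moreover $\DD_{v_-}\Omega=0$ and
$R_0(v_+,v_-)=0$. So \eqref{ricci} for $(v_+,v_-)$ gives $\gamma m=0$,
and applying $\DD_{v_+}$ gives $m=0$. Then \eqref{ricci} for $(n,v_+)$
says that $90\gamma^3xy^2$ vanishes on null vectors. Hence $\gamma=0$.
\end{proof}

\begin{lemm}\label{stable}
Let $z=(B,\Omega)\in\mathcal Z$ be semistable. Then for every basis
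$v_+,n,v_-$ it has a nonzero component of negative weight. Moreover,
$z$ is stable and $\Omega\neq0$.
\end{lemm}

\begin{proof}
If all weights are $\ge0$, then $\lim_{t\to0}\tau(t)z$ is a point of
$\mathcal Z$ of weights $(0,0)$. It is $0$ by Lemma \ref{pure}, which
contradicts semistability. Stability now follows from the
Hilbert--Mumford criterion \cite[Ch.~2]{MFK}.

Suppose $\Omega=0$. By \eqref{ricci} and stability, the $B_X$ commute.
The product $X\circ Y=B_XY$ is then commutative and associative. It is
nilpotent, since $\tr(B_X)^k=\tr B_{X\circ\dots\circ X}=0$. A vector
$v_+\neq0$ in the last nonzero power of this algebra lies in the kernel
of every $B_X$ and in the span of their images. So it is null, and $B$
has only weights $\ge0$, a contradiction.
\end{proof}

\subsection{A minimal invariant set}
Assume from now on that Proposition \ref{const} fails. Consider the
triples $(z,[u],[w])$ with $z=(B,\Omega)\in\mathcal Z$ semistable,
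$\ip uw=0$ and $\Omega\in(u\otimes w)\odot\mathfrak n(u,w)$. By Lemmas
\ref{limit} and \ref{stable} they form a nonempty variety, which is
proper over the semistable part of $\mathcal Z$ with fibres of at most
two points. The action of $\GG$ lifts to it, and so do the fields
$\DD_X$, by
\[
\DD_Xu=-B_Xu,\qquad\DD_Xw=B_Xw .
\]
Let $\Sigma$ be a minimal nonempty Zariski closed subset that is
invariant under $\GG$ and the local flows. Its irreducible components
and its singular locus are invariant, so $\Sigma$ is irreducible and
smooth.

Since semistable points are stable, $\GG$ acts properly on $\Sigma$
with finite stabilizers, and $Q=\Sigma/\GG$ is a compact connected
complex orbifold \cite[Ch.~1--2]{MFK}. Moreover, for a suitable degree
$e$, a basis $f_0,\dots,f_l$ of the $SO(3,\C)$-invariant polynomials of
degree $e$ defines a finite map $Q\to\C P^l$.

Let $A^\#$ and $\mathbf E$ be the vector fields generated by
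$A\in\mathfrak{so}(3,\C)$ and by $\C^*$. On $\Sigma$ we have
\begin{equation}\label{brackets}
[\DD_X,\DD_Y]=R_0(X,Y)^\#,\qquad[\DD_X,A^\#]=\DD_{AX},\qquad
[\mathbf E,\DD_X]=\DD_X .
\end{equation}
On $B$, the first relation is \eqref{ricci}. On $\Omega$ and on the
flag, the bracket acts as $R_0(X,Y)-\bar R(X,Y)$ by \eqref{defE}. The
term $\bar R(X,Y)$ acts trivially, being a combination of $u\otimes w$
and $K$. The other two relations express equivariance.

At each point of $\Sigma$ define the space of infinitesimal homotheties
\[
\hh=\{(X,A,\lambda):\ \DD_X=A^\#+\lambda\mathbf E\ \text{ at this point}\}.
\]
Since stabilizers are finite, an element of $\hh$ is determined by $X$.
For such an element, $\Theta=B_X+A$ satisfies $\Theta u=\kappa u$ and
$\Theta^Tw=\kappa'w$, where $\kappa,\kappa'$ are linear functions on
$\hh$. By \eqref{brackets}, along an integral curve of $\DD_Y$ the
linear equations
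\[
\dot X=AY-\lambda Y,\qquad\dot A=R_0(Y,X),\qquad\dot\lambda=0
\]
carry $\hh$ to $\hh$. By minimality, $\hh$ and
$\hh_0=\hh\cap\{\lambda=0\}$ therefore have constant dimension on
$\Sigma$. From $E_X=A\cdot B+\lambda B$ and \eqref{defE} we get
$\dot\Theta=\bar R(Y,X)-[B_Y,\Theta]$. With $\dot u=-B_Yu$ and
$\dot w=B_Yw$, it follows that
\begin{equation}\label{transport}
\dot\kappa=\dot\kappa'=0,\qquad
\tfrac d{dt}\ip Xu=-(\kappa+\lambda)\ip Yu,\qquad
\tfrac d{dt}\ip Xw=(\kappa'-\lambda)\ip Yw .
\end{equation}

\subsection{Computations in an adapted frame}
Suppose that $u$ were null on all of $\Sigma$. Differentiating gives
$B(u,u,\cdot)=0$. With $v_+=u$, the tensor $B$ then has weights $\ge0$,
$u\otimes w$ has weights $\ge1$, and $\mathfrak n(u,w)$ has weights
$\ge-1$. This contradicts Lemma \ref{stable}. The same argument applies
to $w$.

So on a dense open subset of $\Sigma$ there are local orthonormal bases
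with $e_1\parallel u$ and $e_3\parallel w$. In such a basis write
\begin{gather*}
(a,b,c,d,p,r,t)=(B_{111},B_{113},B_{133},B_{333},B_{112},B_{233},B_{123}),\\
\Omega=56\,(e_1\otimes e_3)\odot
(2\mu\,e_1\otimes e_2-2\nu\,e_2\otimes e_3-s\,e_1\otimes e_3),
\end{gather*}
where $(\mu,\nu,s)\neq0$. We list $1$-forms by their values on
$e_1,e_2,e_3$. The solution of \eqref{defE} is
\begin{gather*}
E_{111}=(6s,3\nu,0),\quad E_{113}=(0,-6\mu,7s),\quad
E_{133}=(-7s,-6\nu,0),\quad E_{333}=(0,3\mu,-6s),\\
E_{112}=(3\nu,s,-6\mu),\quad E_{233}=(-6\nu,-s,3\mu),\quad
E_{123}=(8\mu,0,8\nu).
\end{gather*}
The basis moves by
\[
\DD e_1=-\alpha e_2-\beta e_3,\qquad\DD e_2=\alpha e_1-\delta e_3,
\qquad\DD e_3=\beta e_1+\delta e_2,
\]
where $\alpha=(p,-a-c,t)$, $\beta=(b,t,c)$ and $\delta=(t,-b-d,r)$. The
product rule now gives the following derivatives.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
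 &\DD_{e_1}&\DD_{e_2}&\DD_{e_3}\\ \hline
a&6s-3p^2-3b^2&3\nu+3p(a+c)-3bt&-3pt-3bc\\
b&(a-2c)b-pt&-6\mu+3at-p(b+d)&7s-2t^2+(a-2c)c+pr\\
c&-7s+2t^2+(2b-d)b-pr&-6\nu-3dt+r(a+c)&(2b-d)c+rt\\
d&3bc+3rt&3\mu+3ct-3r(b+d)&-6s+3c^2+3r^2\\
p&3\nu+(3a+2c)p-3bt&s-2t^2-(3a+2c)(a+c)+b(b+d)&-6\mu+3at-br\\
r&-6\nu+cp-3dt&-s+2t^2+(2b+3d)(b+d)-c(a+c)&3\mu+3ct-(2b+3d)r\\
t&8\mu+(3b+d)p-br-(a+2c)t&(p-r)t-ab+cd&8\nu+(2b+d)t+cp-(a+3c)r
\end{array}
\]}%
We denote the entry in row $x$ and column $j$ by $(x,j)$. In the same
way,
\begin{equation}\label{dmu}
\DD\mu=-3\mu\,(a,p,b),\qquad\DD\nu=3\nu\,(c,r,d),\qquad
\DD s=2s\,(c-a,r-p,d-b)\ \text{ if }\mu=\nu=0 .
\end{equation}
Duality exchanges $e_1$ and $e_3$, fixes $s$, and acts by
$a\leftrightarrow-d$, $b\leftrightarrow-c$, $p\leftrightarrow-r$,
$t\mapsto-t$, $\mu\leftrightarrow-\nu$.

\begin{lemm}\label{three}
We have $\dim\hh\le2$.
\end{lemm}

\begin{proof}
Otherwise, at a point as above there is a $1$-form $\ell$ with
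$(x,j)=\ell_jx$ for all entries, and with $\DD y=2\ell y$ for
$y=\mu,\nu,s$. By duality there are two cases.

\smallskip
{\bf Case I.} $\mu\ne0$. By \eqref{dmu}, $\ell=-\frac32(a,p,b)$.

The entries $(a,3)$ and $(b,1)$ give $bc=2ab$ and $pt=-\frac32ab$. Then
$(c,3)$ gives $rt=cd-7ab$, and $(t,2)$ gives $\frac{15}4ab=6ab$.
Together with $(d,1)$, this yields
\[
ab=bc=pt=0,\qquad rt=cd=-\tfrac12ad .
\]
Next, $(a,2)$ and $(p,1)$ give $cp=0$ and $2\nu=2bt-3ap$. If
$\nu\neq0$, then $(c,r,d)=-(a,p,b)$ by \eqref{dmu}. This gives
$\nu=bt$, whereas $(c,2)$ gives $2\nu=bt$. Hence $\nu=0$. It follows
that $2(bt)^2=3(ab)(pt)=0$, so $bt=ap=0$. The entries $(r,1)$, $(c,2)$,
$(t,3)$ now read
\[
ar=2dt,\qquad ar+cr=3dt,\qquad ar+3cr=dt ,
\]
so $ar=cr=dt=0$. Finally $(rt)^2=(cr)(dt)=0$. Thus each of $a,c,t$ has
product zero with each of $b,d,p,r$, and one of these two groups
vanishes.

If $b=d=p=r=0$, then $(b,2)$ and $(d,2)$ give $at=2\mu$ and $ct=-\mu$,
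and $(t,1)$ becomes $-3\mu=8\mu$. If $a=c=t=0$, then $(b,2)$, $(p,3)$,
$(t,1)$ give $bp=-4\mu$, $dp=-8\mu$, $br=-12\mu$, while $(d,2)$ and
$(r,3)$ give $5br=3dp$. Both alternatives contradict $\mu\ne0$.

\smallskip
{\bf Case II.} $\mu=\nu=0$ and $s\neq0$. Now $\ell=(c-a,r-p,d-b)$.

The entries $(c,2)$ and $(r,1)$ give $cr=0$ and $3dt=ar+cp$. The
entries $(a,2)$ and $(p,1)$ give $ar=2cp$ and $3bt=4ap+cp$, and $(t,3)$
gives $3bt=cp$. So $ap=0$ and $2(cp)^2=(ap)(cr)=0$. Thus
$ap,ar,cp,cr,bt,dt$ vanish, and by duality so do $dr,dp,br,bp,ct,at$.

The entry $(b,1)$ reads $pt=2ab-3bc$. Multiplying by $pt$ shows that
$pt=0$, so $2ab=3bc$. Dually, $rt=0$ and $2cd=3bc$. The entry $(a,3)$
gives $2ad=-3bc$. Since $(ab)(cd)=(ad)(bc)$, these four products
vanish. So at most one of the groups $\{a,c\}$, $\{b,d\}$, $\{p,r\}$,
$\{t\}$ is nonzero. By $(a,1)$, one of the first three is nonzero.

For $\{p,r\}$, the entries $(a,1),(d,3),(b,3)$ give $p^2=r^2=2s$ and
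$pr=-7s$. For $\{a,c\}$, they give $c^2=2s$, $ac=-3s$ and $a^2=-9s$.
Both contradict $s\ne0$, and $\{b,d\}$ is dual to $\{a,c\}$.
\end{proof}

\begin{lemm}\label{split}
If $\dim\hh_0=1$, then one of the linear functions
$\kappa,\kappa',\ip Xu,\ip Xw$ is nonzero on $\hh_0$ at every point of
$\Sigma$.
\end{lemm}

\begin{proof}
Suppose not. By \eqref{transport} and minimality, $\kappa$ and
$\kappa'$ then vanish on $\hh_0$ everywhere. For the same reason, so do
$\ip Xu$ and $\ip Xw$. In an adapted frame $\hh_0$ is thus spanned by
an element with $X=e_2$, for which $\kappa=p$ and $\kappa'=r$. So
$p=r=0$ identically, and the rows $p,r$ and the second column of the
table vanish. In particular,
\[
\nu=bt=-\tfrac12dt,\qquad\mu=\tfrac12at=-ct,\qquad ab=cd,\qquad
(a+c)^2=(b+d)^2,
\]
where the last equation is $(p,2)+(r,2)=0$. After changing the signs of
$e_2,e_3$ if necessary, $a+c=b+d$ on an open set. Then
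$(a+c)(b-c)=0$.

Where $a+c\neq0$, we have $b=c$ and $a=d$. Comparing $(a,1)$ with
$(d,1)$ gives $s=b^2$. Comparing $(b,1)$ with $(c,1)$ gives
$2t^2=2ab+3b^2$, while $(p,2)=0$ gives $2t^2=-3a^2-4ab$. Hence
$(a+b)^2=0$, a contradiction.

So $c=-a$ and $d=-b$. Then $\mu=\nu=at=bt=0$, and $(p,2)=0$ gives
$2t^2=s\ne0$. Hence $a=b=0$ on an open set, and $(a,1)$ gives $s=0$, a
contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{const}}
By Lemma \ref{three}, at each point of $\Sigma$ some $\DD_X$ is not
tangent to the $\GG$-orbit. In particular $k=\dim Q\ge1$. We reach a
contradiction in each of two cases.

\smallskip
{\bf Case I.} $\hh=\hh_0$. We use Bott's vanishing argument \cite{Bo}.
The fields $\DD_X$ and $A^\#$ span a $\GG$-invariant subbundle of
$T\Sigma$ that nowhere contains $\mathbf E$. Since the action is
proper, there is a smooth invariant $(1,0)$-form $\eta$ that vanishes
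on this subbundle and has $\eta(\mathbf E)=1$. The invariant form
$\phi=\frac1e\,\partial\log\sum|f_j|^2$ takes the same values as $\eta$
on $A^\#$ and $\mathbf E$. Hence $\phi-\eta$, $\bar\partial\phi$ and
$\bar\partial\eta$ descend to $Q$. By Stokes' theorem,
\[
\int_Q(\bar\partial\eta)^k=\int_Q(\bar\partial\phi)^k .
\]
The right side is nonzero, because $\bar\partial\phi$ is a nonzero
multiple of the pull-back of the Fubini--Study form under a finite map.
On the other hand, $\DD_X$ is holomorphic and $\eta(\DD_X)=0$, so
$\iota_{\DD_X}\bar\partial\eta=0$. The top-degree form
$(\bar\partial\eta)^k$ is therefore annihilated by a nonzero vector at
each point, and vanishes. This is a contradiction.

\smallskip
{\bf Case II.} $\hh\neq\hh_0$. Then $\dim\hh_0\le1$. At each point
choose the unique element of $\hh$ that has $\lambda=1$ and, if
$\dim\hh_0=1$, lies in the kernel of a function given by Lemma
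\ref{split}. Its $X$-part is a nowhere zero holomorphic map
$\xi:\Sigma\to\C^3$. It is $SO(3,\C)$-equivariant and has degree $-1$
under $\C^*$.

Any holomorphic $SO(3,\C)$-invariant function $F$ on $\Sigma$ of
negative degree $-m$ vanishes. Indeed, the functions $F^ef_j^m$ descend
to $Q$ and so are constant, whereas the map $Q\to\C P^l$ is not
constant.

In particular $\ip\xi\xi=0$. So each point can be moved by $SO(3,\C)$
to one where $\xi=v_+$. Let $m$ be the least weight that occurs in $B$
at such points. The stabilizer of $v_+$ only adds terms of higher
weight. So the component of weight $m$ defines a nonzero invariant
holomorphic function on $\Sigma$, and its degree is $m+1$. Hence
$m\ge-1$. In the same way, all weights of $\Omega$ are $\ge-2$.

For such a point $z$, the limit of $t\ast\tau(t)z$ as $t\to0$ lies in
$\mathcal Z$ and consists of the components of weights $(-1,-2)$. They
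vanish by Lemma \ref{pure}. The component of $\Omega$ of weight $-1$ is
then $\lim_{t\to0}t\,\tau(t)\Omega\in\NN$, so it vanishes by
\eqref{noone}. Thus $z$ has no negative weights, contrary to Lemma
\ref{stable}. \qed

\section{Examples in $\C P^3$ that are not totally geodesic}

We recover two homogeneous examples of \cite{As,LV} in our notation. At
the base point of $\C P^3$, choose an $SU(3)$-frame in which $\Pi$
projects onto $u=(e_1+ie_2)/\sqrt2$. Put $C^\circ=C^{e_3}$ and
$L_X=-A_X+iC^\circ_X$ for $X\in\R^3$. We may take
\[
K_0=-\tfrac32A_3+\tfrac i2C^\circ_{e_3},\quad
K_1=\tfrac1{\sqrt2}L_{e_1},\quad K_2=\tfrac1{\sqrt2}L_{e_2},\quad
K_3=\tfrac12A_3+\tfrac i2C^\circ_{e_3}.
\]
Thus $\kk$ is spanned by $A_3$ and the $L_X$. From \eqref{curv} and
matrix multiplication,
\begin{equation}\label{cp}
\bar R(X,Y)=\tfrac12L_{X\times Y}-2\ip{X\times Y}{e_3}A_3,\qquad
[L_X,L_Y]\equiv2L_{X\times Y}\pmod{A_3}.
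\end{equation}

\begin{prop}\label{examples}
For $\gamma=\frac14$ and $\gamma=-\frac12$, the space
$\R A_3\oplus\{X+\gamma L_X:X\in\R^3\}$ is a subalgebra of
$\mathfrak g$. The orbit $M_\gamma$ of the corresponding subgroup
through the base point is Lagrangian and $J$-parallel, with
$C=\gamma C^\circ$.
\end{prop}

\begin{proof}
The space is invariant under $A_3$. With $Z=X\times Y$, \eqref{nomizu}
and \eqref{cp} give
\[
[X+\gamma L_X,\,Y+\gamma L_Y]\equiv-(1+2\gamma)Z+(2\gamma^2-\tfrac12)L_Z
\pmod{A_3}.
\]
So it is a subalgebra exactly when $4\gamma^2+\gamma=\frac12$. The
orbit has tangent space $\R^3$, hence is Lagrangian. In the frames
obtained by translation, $\theta_X\equiv\gamma L_X$ modulo $A_3$.
Therefore $C=\gamma C^\circ$ and
$\nabla_Xe_3=(\gamma+\frac12)\,e_3\times X$. Thus $e_3$ is a Killing
field, and $C(v,v,v)$ is constant along geodesics.
\end{proof}

By \eqref{gauss}, the plane $e_3^\perp$ has curvature
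$\frac{11}4+\gamma^2$, and the planes containing $e_3$ have curvature
$\frac34-3\gamma^2$. So $M_{1/4}$ carries a Berger metric, and
$M_{-1/2}$ is locally the product of a round $2$-sphere and a line.

\section{Proof of the Main Theorem}

\begin{prop}\label{qzero}
Under the hypotheses of the Main Theorem, $q=0$.
\end{prop}

\begin{proof}
For $\mathbb S^6$, the right side of \eqref{div} is an
$SO(3)$-invariant trace-free matrix. It therefore vanishes, and Theorem
\ref{general}(1) applies. In the other spaces we use Proposition
\ref{const}, and we may assume $C\neq0$.

Suppose that the stabilizer of $C$ in $SO(3)$ is infinite. Then locally
$C=\gamma C^n$, with a constant $\gamma$ and a unit vector field $n$.
By \eqref{conf}, $\ip nv^2\ip{\nabla_vn}v=0$ for null $v$. Hence
$\ip{\nabla_vn}v$ is a multiple of $\ip vv$, and taking $v=n$ shows
that it is zero. So $n$ is a Killing field, and $q=0$.

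Suppose that the stabilizer is finite. Take a local frame in which $C$
and $\Omega$ are constant. By \eqref{system}, $D_XC=\Gamma_X\cdot C$
has constant components, and hence so does $\Gamma$. The frame
therefore spans a Lie algebra. By Lemma \ref{frame}, \eqref{nomizu} and
the structure equations, $X\mapsto X+\theta_X$ embeds it in the compact
algebra $\mathfrak g$. So it is unimodular. The geodesic equation then
has the form $\dot v=v\times\Lambda v$ with $\Lambda$ constant and
symmetric (cf. \cite{Mi}).

If $\Lambda$ is scalar, then $C(v,v,v)$ is a first integral and $q=0$.
Otherwise $v\times\Lambda v$ is a nonzero vector field on the null
cone, which is a surface. There it annihilates both
$P=\ip{\Lambda v}v\not\equiv0$ and, by \eqref{conf}, $c=C(v,v,v)$. So
$dP\wedge dc=0$ on the cone, and by homogeneity $c^2$ is a constant
multiple of $P^3$. Viewing $c$ and $P$ as binary forms of degrees $6$
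and $4$, we find $c=\ip av^3$ on the cone for some $a\in\C^3$. Then
$A_a\cdot C=0$, which contradicts the finiteness of the stabilizer.
(For a general study of left-invariant conformal Killing tensors, see
\cite{dBM}.)
\end{proof}

\noindent{\bf Completion of the proof of the Main Theorem.}
By Proposition \ref{qzero}, $M$ is $J$-parallel. Parts (1) and (2)
follow from Theorem \ref{known}. The converse statement follows from
Theorem \ref{known} and Proposition \ref{examples}. For the two
remaining spaces we start from $\dv C=0$, which holds by Theorem
\ref{general}(1).

\smallskip
{\bf Case I.} $N=\C P^3$. Here \eqref{div} reads
$4i\dv C=10[\Pi,\bar\Pi]$. So the line of $\Pi$ is equal or orthogonal
to its conjugate. In a suitable frame it is spanned by $e_3$ or by
$u=(e_1+ie_2)/\sqrt2$. By Lemma \ref{frame}, $\theta_X$ preserves it.

Suppose that the line is $\C e_3$. Then $De_3=0$ and
$C_Xe_3\in\R e_3$. As $C$ is symmetric and trace-free, $C_{e_3}=0$, and
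hence $(D_XC)_{e_3}=0$. The $K_\alpha$ can be chosen real or purely
imaginary, so $\im\bar R=0$ on $M$. Now \eqref{codazzi} gives
$(D_{e_3}C)_Y=-C_{e_3\times Y}$. On the other hand, the part of
$(D_vC)(v,v,v)=0$ that is linear in $\ip v{e_3}$ says that
$D_{e_3}C=0$. Hence $C=0$.

Suppose that the line is $\C u$. Then
$\ip{\theta_Xu}u=\ip{\theta_Xu}{e_3}=0$. The first equation says
$C(X,u,u)=0$, so $C=\gamma C^\circ$ for a function $\gamma$. The second
then gives $\Gamma_X\equiv-\gamma A_X$ modulo $A_3$. By \eqref{alt} and
\eqref{cp}, the Codazzi equation becomes
\[
X(\gamma)\,C^\circ_Y-Y(\gamma)\,C^\circ_X
+(4\gamma^2+\gamma-\tfrac12)\,C^\circ_{X\times Y}=0 .
\]
The three matrices $C^\circ_{e_j}$ are linearly independent. Hence
$\gamma=\frac14$ or $\gamma=-\frac12$.

So there are three possibilities for $(C,\Omega)$ at a point, and each
determines $M$ locally up to congruence. Indeed, by Section 2.1 an
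automorphism of $N$ matches the frames at that point. Along a geodesic
of $M$ with velocity $v$, a $\nabla$-parallel frame $e$ satisfies
$\bar\nabla_ve=e(\frac12A_v+B_v)$. Together with \eqref{system}, this
is a system of ordinary differential equations for the curve, the frame
and $B$. The three possibilities are realized by the totally geodesic
$\R P^3$ (see \cite{As}), by $M_{1/4}$ and by $M_{-1/2}$. This proves
(3).

\smallskip
{\bf Case II.} $N=\mathbb F$. Let the unit vector $u_j$ span the line
of $\Pi_j$. The matrix $U_{jk}=\ip{u_j}{u_k}$ is symmetric and unitary.
By \eqref{div} we have $\sum[\Pi_j,\bar\Pi_j]=0$, that is,
\begin{equation}\label{U}
\bar U_{jj}U_{jk}=\bar U_{jk}U_{kk}\qquad\text{for all }j,k .
\end{equation}
There are three types of solutions.

(a) If $U$ is diagonal, then the three lines are real.

(b) Suppose that exactly one of $U_{12},U_{13},U_{23}$ is nonzero, say
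$U_{12}$. Unitarity and \eqref{U} give $U_{11}=U_{22}=0$. In a suitable
frame the lines are spanned by $e_1\pm ie_2$ and $e_3$.

(c) Otherwise all $|U_{jj}|$ are equal by \eqref{U}, and they are
nonzero by unitarity. Choose the phases so that $U_{jj}>0$. Then $U$ is
real by \eqref{U}, so it is a reflection with $U_{jj}=\frac13$. After
sign changes, $U_{jk}=-\frac23$ for $j\ne k$. In a suitable frame we
thus have $u_j=\sqrt{2/3}\,\epsilon_j+ie_3/\sqrt3$, where the
$\epsilon_j$ are the cube roots of unity in the real plane
$e_3^\perp\cong\C$.

So Lemma \ref{frame} applies. In (a) and (b), all $\im K_j$, and hence
all $C_X$, are diagonal. As $C$ is symmetric and trace-free, $C=0$.

We now exclude (c). For $y,z\in e_3^\perp\cong\C$, define real matrices
$S(y)$ by $S(y)z=\overline{yz}$ and $S(y)e_3=0$, and put
\[
L(y)=y\otimes e_3-e_3\otimes y+\tfrac i{\sqrt2}S(y).
\]
Then $K_j=\frac2{\sqrt3}L(\epsilon_j)$, and \eqref{curv} gives
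$\bar R(e_3,z)=-2L(z)$. Since $\theta$ is $\kk$-valued and $C$ is
symmetric, $\theta_{e_3}=0$ and $\theta_z=L(\rho z)$ for a complex
function $\rho$. For $z$ with constant components,
\[
[e_3,z]=D_{e_3}z-D_ze_3-e_3\times z=-(\rho+i)z .
\]
As $\kk$ is abelian, $d\theta=\bar R$. Evaluating this on $(e_3,z)$
yields
\begin{equation}\label{riccati}
e_3(\rho)+\rho^2+i\rho+2=0 .
\end{equation}
Along a geodesic with velocity $v=z+xe_3$ we have $\dot z=-x\rho z$,
and $C(v,v,v)=\frac1{\sqrt2}\re(\rho z^3)$ is constant. The terms of
its derivative that are linear in $x$ give $e_3(\rho)=3\rho^2$. With
\eqref{riccati} we get $4\rho^2+i\rho+2=0$. So $\rho$ is a nonzero
constant, which contradicts $e_3(\rho)=3\rho^2$.

Thus $M$ is totally geodesic. By Storm's classification \cite{St}, it
is locally congruent to the real flag manifold or to the totally
geodesic Berger sphere. This proves (4) and completes the proof of the
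Main Theorem. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{divfree}.}
One direction is Theorem \ref{general}(1). Assume $\dv C=0$. Since
$SU(3)=SO(3)\,T^2\,SO(3)$, at each point there is a frame with
\[
K_j=\sqrt2\,(\cos\varphi_j\,A_j+i\sin\varphi_j\,S_j),\qquad
\varphi_1+\varphi_2+\varphi_3=0 .
\]
Up to sign, the $\varphi_j$ are the differences of the angle functions
of \cite{DVW}. By \eqref{div}, the three numbers $\sin2\varphi_j$ are
equal; these are the relations derived in \cite{HZ} from \eqref{iso}.
Modulo $2\pi$ and up to order, $(2\varphi_1,2\varphi_2,2\varphi_3)$ is
therefore $(0,0,0)$, $(\pi,\pi,0)$ or $\pm\frac{2\pi}3(1,1,1)$. One
could now appeal to \cite{BMVV}, but a direct argument is short.

By Lemma \ref{frame}, every $C_X$ lies in the span of the matrices
$\sin\varphi_j\,S_j$. Hence $C_{e_j}=tS_j$ for a function $t$, and
$t=0$ in the first two cases. In the third case
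$\Gamma_X=t\cot\varphi_1\,A_X$. By \eqref{codazzi} and \eqref{alt},
$e_1(t)S_2-e_2(t)S_1\in\R S_3$, and likewise cyclically. So $t$ is
constant, and $D_vC$ is a multiple of $A_v\cdot C$. Therefore
$(D_vC)(v,v,v)=0$. \qed

\end{document}
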